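# Sigma Models with a Flat Current: Poisson–Lie Symmetry or Hidden Conservation Laws

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the local symmetry $\delta\varphi\sim[\xi,F]$ of two-dimensional sigma models for an arbitrary target and any semisimple Lie algebra. An explicit cohomology class separates two cases. If it vanishes, the model is of Poisson–Lie type, with the non-Abelian duals as a special case. If it does not, the model has non-local conservation laws of every order. The class also generates a spectral parameter. For $su(2)$ and $sl(2,\mathbb R)$, a single analytic flat current with independent field equations is therefore either Poisson–Lie or part of a Lax pair with a non-removable parameter.

## 1 Introduction

The field equations of certain sigma models state that a gauge field built from the sigma model fields is flat. The standard example is the principal chiral model. With $j=g^{-1}dg$, the gauge field
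$$A_\pm=\frac{j_\pm}{1\mp z}\tag{1}$$
is flat on shell for every $z$ [2], and there is an infinite hierarchy of non-local charges [3].

Mohammedi [1] reached flat gauge fields by demanding invariance under $\delta\varphi^i=f^i{}_{jk}\xi^jF^k$, with the gauge field taken to be the Noether current of constant translations. The resulting models are non-Abelian duals. More generally, every Poisson–Lie model carries a flat current [4, 5, 6], and special ones have Lax pairs [7]. These works start from an algebraic structure and produce the current.

Less is known in the other direction. The general flatness condition was written down in [8] and solved in examples. Marvan [9] gave an obstruction theory for inserting a parameter into a given flat connection, but the deformation has to be found case by case. We know of no earlier result describing what an arbitrary single flat current implies.

We allow any Lorentz covariant gauge field linear in $\partial\varphi$, with values in a real semisimple algebra $\mathfrak g$. We assume that its curvature contains $\dim\mathfrak g$ independent second-order equations, as in [1]. The following statements are proved locally on the target.

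1. The symmetry holds if and only if the gauge field is flat on shell.
2. Such a gauge field defines a cohomology class $[Y]$ with values in $\Lambda^2\mathfrak g$. The class vanishes if and only if the current is Poisson–Lie. The model then comes from a Manin pair $(\mathfrak d,\mathfrak g)$, possibly with spectators.
3. If $[Y]\neq0$, the current has irreducible nilpotent extensions of arbitrarily large depth. These give non-local conservation laws of every order.
4. For analytic data, the current lies in a canonical one-parameter family of flat currents. The parameter is non-removable if the image of $[Y]$ under the bracket $\Lambda^2\mathfrak g\to\mathfrak g$ is non-zero. For $\dim\mathfrak g=3$ this holds whenever $[Y]\ne0$.

The models of [1] have $Y=0$.

## 2 The symmetry

Consider the action
$$S=\int d^2x\,(G_{ij}+B_{ij})\,\partial_+\varphi^i\partial_-\varphi^j ,\tag{2}$$
where $G$ is non-degenerate and $H=dB$. Its variation is $\int\delta\varphi^i\mathcal E_i$, with
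$$\mathcal E_i=-2G_{ij}\nabla_+\partial_-\varphi^j+H_{ijk}\partial_+\varphi^j\partial_-\varphi^k .$$
We work near a point $p$ of the target $M$ and shrink the neighbourhood when necessary.

Let $[T_a,T_b]=f^c{}_{ab}T_c$, and let $\eta$ be the Killing form of $\mathfrak g$. The general gauge field is specified by vector fields $K^a$ and one-forms $\alpha^a$:
$$A^a_\pm=(\alpha^a\pm GK^a)_i\,\partial_\pm\varphi^i,\qquad F=\partial_+A_--\partial_-A_++[A_+,A_-].\tag{3}$$
The transformation of interest is
$$\delta\varphi^i=K^{ai}\eta_{ab}\,[\xi,F]^b ,\tag{4}$$
with $\xi(x)$ arbitrary. Up to normalisation, [1] takes constant $K^a$ and $\alpha^a=-\iota_{K^a}B$. Differentiating (3) gives
$$F^a=K^{ai}\mathcal E_i-C^a_{ij}\,\partial_+\varphi^i\partial_-\varphi^j,\tag{5}$$
$$C^a_{ij}=(\mathcal L_{K^a}G)_{ij}-(d\alpha^a)_{ij}+K^{ak}H_{kij}-f^a{}_{bc}(\alpha^b+GK^b)_i(\alpha^c-GK^c)_j .$$

**Suppose the $K^a$ are pointwise linearly independent. Then (4) is a symmetry if and only if $C^a_{ij}=0$.**

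Indeed, write (5) as $F=Q-C$, where $Q^a=K^{ai}\mathcal E_i$. Then $\delta S=\int\eta(\xi,[Q,C])$. At fixed $\varphi$ and $\partial\varphi$, the second derivatives can give $Q$ any value. Invariance thus requires $C$ to be central, hence zero. The converse is immediate. The equation $C=0$ is the flatness condition of [8].

To analyse it we use the Courant algebroid $E=TM\oplus T^*M$ [5, 6]. Its pairing is $\langle K+\alpha,K'+\alpha'\rangle=\alpha(K')+\alpha'(K)$, its projection to $TM$ is $\rho$, and its bracket is
$$L_{K+\alpha}(K'+\alpha')=[K,K']+\mathcal L_K\alpha'-\iota_{K'}d\alpha+H(K,K',\cdot).$$
Put $(u\wedge v)w=\langle v,w\rangle u-\langle u,w\rangle v$.

Let $\mathcal D$ consist of the operators on sections of $E$ that obey the Leibniz rule along some vector field and preserve the pairing. It contains $L_u$ and $u\wedge v$. For a function $\chi$ and $P\in\mathcal D$ one has the standard identities
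$$\begin{gathered}[L_u,L_v]=L_{L_uv},\qquad L_uv+L_vu=d\langle u,v\rangle,\qquad L_{d\chi}=0,\\ L_{\chi u}=\chi L_u+d\chi\wedge u,\qquad [P,u\wedge v]=Pu\wedge v+u\wedge Pv .\end{gathered}\tag{6}$$
Let $V_\pm\subset E$ consist of the elements $\zeta^\pm=\zeta\pm G\zeta$ with $\zeta\in TM$. Let $\mathcal D_0\subset\mathcal D$ be the operators that preserve $V_\pm$. It is closed under commutators and under multiplication by functions.

Define
$$e^a=K^a+\alpha^a,\qquad \mathcal F^a=L_{e^a}+\tfrac12f^a{}_{bc}\,e^b\wedge e^c .\tag{7}$$
Substitution gives $\langle\mathcal F^a\zeta^+,\zeta'^-\rangle=C^a(\zeta,\zeta')$. Hence $C=0$ is equivalent to $\mathcal F^a\in\mathcal D_0$, and we then call $e$ a *flat current*. Gauge transformations act by $e\to\mathrm{Ad}_he-dh\,h^{-1}$, where $h$ maps $M$ to the simply connected group. These definitions, and the rest of this section, apply to any finite-dimensional Lie algebra.

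Let $W$ be a finite-dimensional module. For a $W$-valued function $w$ and a $W$-valued section $Y$ of $E$, set
$$Dw=dw+e^c\,T_cw,\qquad DY=L_Y+e^c\wedge T_cY .$$
The identities (6) give
$$D^2w=(T_cw)\,\mathcal F^c .\tag{8}$$
In particular, the $\mathcal F^a$ rotate in the adjoint representation under gauge transformations.

Call $Y$ *closed* if $DY\in\mathcal D_0\otimes W$, and *exact* if $Y=Dw$. This is the gauge cohomology of [9]. For flat $e$, closedness says that $(e,Y)$ is a flat current for $\mathfrak g\ltimes W$. The $W$-valued gauge transformations shift $Y$ by exact terms.

The central object is
$$X^{ab}=\mathcal F^ae^b=L_{e^a}e^b+f^a{}_{cd}\,s^{db}e^c,\qquad s^{ab}=\langle e^a,e^b\rangle .\tag{9}$$
It is suggested by the fact that $L$ and $\langle\,,\rangle$ give the Poisson brackets of currents [10]. For every $e$, flat or not, and every section $u$, we claim that
$$[\mathcal F^a,L_u]=L_{\mathcal F^au}+f^a{}_{cd}\big(e^c\wedge\mathcal F^du+\langle e^c,u\rangle\mathcal F^d\big),\tag{10}$$
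$$[\mathcal F^a,\mathcal F^b]=(DX)^{ab}+f^a{}_{cd}\,s^{cb}\mathcal F^d .\tag{11}$$

To prove these, note that (6) implies
$$[v\wedge w,L_u]=L_{(v\wedge w)u}+L_vu\wedge w-L_wu\wedge v+\langle v,u\rangle L_w-\langle w,u\rangle L_v .$$
This yields (10) with $L_{e^d}$ in place of $\mathcal F^d$ on the right. The difference is $\frac12f^a{}_{cd}f^d{}_{kl}$ times the cyclic sum over $c,k,l$ of $\langle e^c,u\rangle\,e^k\wedge e^l$. It vanishes by the Jacobi identity. Now take $u=e^b$ in (10) and add
$$[\mathcal F^a,\tfrac12f^b{}_{cd}e^c\wedge e^d]=f^b{}_{cd}\,e^c\wedge X^{ad}.$$
The result is (11).

For a flat current, (11) shows that $X$ is closed. By (6), $X^{ab}+X^{ba}=(Ds)^{ab}$. Therefore
$$Y=X-\tfrac12Ds\tag{12}$$
is closed and takes values in $\Lambda^2\mathfrak g$. This defines the class $[Y]$.

## 3 The Poisson–Lie case

Let $e$ be a flat current with $\mathfrak g$ semisimple and the $K^a$ independent. We call $e$ a *Poisson–Lie current* if
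$$[\mathcal F^a,\mathcal F^b]=c^{ab}{}_c\,\mathcal F^c\tag{13}$$
for some functions $c^{ab}{}_c$. This condition is gauge invariant and can be tested by differentiation alone. The name is justified below.

**The class $[Y]$ vanishes if and only if (13) holds.**

If $Y$ is exact, (13) follows from (8) and (11). Conversely, (13) gives $DY=\gamma_c\mathcal F^c$ for some $\Lambda^2\mathfrak g$-valued functions $\gamma_c$. Comparing vector parts shows that $\beta=Y-\gamma_ce^c$ is a one-form. Since $L_\beta=d\beta$, the remaining terms give
$$0=d\beta+e^c\wedge(T_c\beta-d\gamma_c)+\tfrac12e^c\wedge e^d\,(T_c\gamma_d-T_d\gamma_c-f^k{}_{cd}\gamma_k).$$
The $e^c$ are independent modulo $T^*M$, so the three terms vanish separately. The last term and Whitehead's lemma give $\gamma_c=T_cr$ for a smooth function $r$. The second then gives $T_c(\beta-dr)=0$. As $\Lambda^2\mathfrak g$ has no invariants, $\beta=dr$, and so $Y=Dr$.

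**If (13) holds, the model is a Poisson–Lie model for a Manin pair $(\mathfrak d,\mathfrak g)$, with $\dim M-\dim\mathfrak g$ spectators.**

We use the formulation of [5, 6]. In it, a Poisson–Lie model is one whose $(E,V_\pm)$ is pulled back from a transitive Courant algebroid over the space of spectators.

By (13), the $K^a$ span a foliation, with local leaf space $N$, and the $\mathcal F^a$ define a flat connection along its leaves. This connection preserves the pairing and $V_\pm$. So $(E,V_\pm)$ is pulled back from bundles $(\bar E,\bar V_\pm)$ over $N$, whose sections are the solutions of $\mathcal F^au=0$.

By (10), these solutions are closed under the bracket. They include $d\chi$ for every function $\chi$ on $N$. Hence $\rho(u)\chi=\langle u,d\chi\rangle$ is again a function on $N$, and $\bar E$ is a transitive Courant algebroid with anchor $\bar\rho$.

The fibre $\mathfrak d$ of $\ker\bar\rho/T^*N$ is a Lie algebra of dimension $2\dim\mathfrak g$ with a non-degenerate invariant form. It acts transitively on the leaf through $p$. The stabiliser of $p$ is the Lagrangian subalgebra $T_p^*M/T^*N$.

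To identify the stabiliser, put $\lambda_u=\langle e,u\rangle\in\mathfrak g$. By (6), the equation $\mathcal F^au=0$ reads $L_ue=D\lambda_u$. Pairing this with another solution $v$ gives
$$\lambda_{L_uv}=\rho(u)\lambda_v-\rho(v)\lambda_u+[\lambda_u,\lambda_v].$$
Thus $\lambda$ is a homomorphism from the stabiliser to $\mathfrak g$. It is bijective because the $K^a$ are independent. This proves the statement. When $\dim M=\dim\mathfrak g$, the target is locally the homogeneous space of the pair $(\mathfrak d,\mathfrak g)$, and $V_+$ is a constant subspace of $\mathfrak d$.

Conversely, the currents of Klimčík and Ševera [4] obey $s=0$ and $L_{e^a}e^b=\tilde f^{ab}{}_ce^c$, where $\tilde f$ is a Lie algebra cocycle. By Whitehead's lemma $Y=Dr$ with $r$ constant, so they satisfy (13). In [1] the $e^a$ commute and $s=0$, so $Y=0$.

If the complexification of $\mathfrak g$ is simple, the possible pairs are well known. Choose an invariant isotropic complement $\mathfrak m$ of $\mathfrak g$ in $\mathfrak d$. Invariance of the form gives $[\mathfrak m,\mathfrak m]\subset\mathfrak g$. This bracket is an invariant three-form, which is unique up to a real factor. According to whether the factor is zero or of either sign,
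$$\mathfrak d=\mathfrak g\ltimes\mathfrak g^*,\qquad \mathfrak g\oplus\mathfrak g,\qquad\text{or}\qquad \mathfrak g^{\mathbb C}.$$
The first case contains the non-Abelian duals of [1], and the second the $\lambda$-models [11].

## 4 Generalisation

We now turn to $[Y]\ne0$. Call a flat current *irreducible* if no gauge transform of its germ at $p$ takes values in a proper subalgebra. Independence of the $K^a$ implies irreducibility, and only irreducibility is needed in this section.

An *extension* of $e$ is a flat current $\hat e$ with values in a finite-dimensional algebra $\mathfrak h$, together with a surjection $\pi:\mathfrak h\to\mathfrak g$ such that $\pi\hat e=e$ and $\mathfrak n=\ker\pi$ is nilpotent. Put $\mathfrak n_0=\mathfrak h$, $\mathfrak n_1=\mathfrak n$ and $\mathfrak n_{j+1}=[\mathfrak n,\mathfrak n_j]$ for $j\geq1$. The *depth* is the largest $j$ with $\mathfrak n_j\neq0$.

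Extensions are prolongations in the sense of [12], and they encode non-local conservation laws. On a solution, choose a Levi subalgebra and remove the $\mathfrak g$-component of the gauge field by its Wilson line. The components in $\mathfrak n_1/\mathfrak n_2$ are then conserved currents. Removing these by their potentials exposes conserved currents in $\mathfrak n_2/\mathfrak n_3$, and so on.

**If $\mathfrak g$ is semisimple, $e$ is irreducible and $[Y]\neq0$, then for every $k$ there is an irreducible extension of depth at least $k$.**

*Reduction.* Let $q:\mathfrak k\to\mathfrak h$ map a flat current $\tilde e$ to an irreducible one $\hat e$. Choose a subalgebra $\mathfrak h'\subset\mathfrak k$ of least dimension containing the values of a gauge transform of $\tilde e$. That transform is irreducible in $\mathfrak h'$.

Irreducibility of $\hat e$ forces $q\mathfrak h'=\mathfrak h$. The projected gauge transformation therefore lifts locally to the group of $\mathfrak h'$ and can be undone there. So $\tilde e$ can be made irreducible by a gauge transformation that projects to the identity.

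*Construction.* Set $\mathfrak h^{(0)}=\mathfrak g$. Reducing $(e,Y)$ gives an irreducible current
$$e^{(1)}=(e,\,Y-Dr)\quad\text{in}\quad\mathfrak h^{(1)}\subset\mathfrak g\ltimes\Lambda^2\mathfrak g .$$
The second projection $\omega:\mathfrak h^{(1)}\to\Lambda^2\mathfrak g$ is a Lie algebra cocycle. The kernel $U=\mathfrak n^{(1)}$ is a submodule of $\Lambda^2\mathfrak g$. If $U$ were zero, $\omega$ would be a coboundary by Whitehead's lemma, and $Y$ would be exact. Hence $U\ne0$.

Suppose $e^{(k)}$ has been constructed and projects to $e^{(1)}$. We also write $\omega$ for its pull-back to $\mathfrak h^{(k)}$. Let $Y^{(k)}$ be the section (12) built from $e^{(k)}$; it projects to $Y$. Lift $r$ to a function $\tilde r$ with values in $\Lambda^2\mathfrak h^{(k)}$. The flat current $(e^{(k)},Y^{(k)}-D\tilde r)$ takes values in the subalgebra
$$\{(x,w):(\pi\otimes\pi)w=\omega(x)\}\subset\mathfrak h^{(k)}\ltimes\Lambda^2\mathfrak h^{(k)} .$$
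Reducing it inside this subalgebra defines $e^{(k+1)}$ and $\mathfrak h^{(k+1)}$. The new kernel is nilpotent, because the nilpotent ideal $\mathfrak n^{(k)}$ acts nilpotently on $\Lambda^2\mathfrak h^{(k)}$.

The two projections give a surjection $q:\mathfrak h^{(k+1)}\to\mathfrak h^{(k)}$ and a cocycle
$$\Delta:\mathfrak h^{(k+1)}\to\Lambda^2\mathfrak h^{(k)},\qquad(\pi\otimes\pi)\Delta=\omega .$$
For $k=0$ we take $\Delta=\omega$. The map $\Delta$ plays the role of Drinfeld's cobracket on $\mathfrak g[z]$ [13].

For $\theta\in\mathfrak g^*$, set $\Delta_\theta=(\theta\pi\otimes1)\Delta$. Since $\theta\pi$ vanishes on $\mathfrak n^{(k)}$, the cocycle identity gives
$$\Delta_\theta[x,y]=[\Delta_\theta x,qy]+[qx,\Delta_\theta y],\qquad x,y\in\mathfrak n^{(k+1)}.\tag{14}$$
Thus $\Delta_\theta$ maps $\mathfrak n_j^{(k+1)}$ into $\mathfrak n^{(k)}_{j-1}$ for $j\ge1$. It induces maps of degree $-1$ between the graded algebras $\mathrm{gr}\,\mathfrak h=\bigoplus_j\mathfrak n_j/\mathfrak n_{j+1}$.

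*Comparison with a free algebra.* Let $\mathfrak f=\mathfrak g\ltimes\mathrm{Free}(U)$, with $U$ in degree one. Let $\partial_\theta:\mathrm{Free}(U)\to\mathfrak f$ be the derivation with $\partial_\theta u=(\theta\otimes1)u$ for $u\in U$.

By complete reducibility, choose equivariant maps $\sigma_k:U\to\mathfrak n_1^{(k)}/\mathfrak n_2^{(k)}$ with $\sigma_1=\mathrm{id}$ and $q\sigma_{k+1}=\sigma_k$. Extend them to graded homomorphisms $\mathfrak f\to\mathrm{gr}\,\mathfrak h^{(k)}$ that are the identity on $\mathfrak g$. Let $\sigma_0$ be the projection onto $\mathfrak g$. Then
$$\Delta_\theta\,\sigma_{k+1}=\sigma_k\,\partial_\theta$$
holds on $U$, and by (14) it holds on all of $\mathrm{Free}(U)$. Iterating, the kernel of $\sigma_k$ in degree $k$ lies in
$$\mathfrak r_k=\{w\in\mathfrak f_k:\ \partial_{\theta_1}\cdots\partial_{\theta_k}w=0\ \text{ for all }\theta_i\}.$$

Set $\mathfrak r_0=0$, and note that $\mathfrak r_1=0$. Each $\mathfrak r_k$ is $\mathfrak g$-invariant, because $\partial_\theta w$ is equivariant in $(\theta,w)$. The Leibniz rule and induction give $[U,\mathfrak r_k]\subset\mathfrak r_{k+1}$. So $\mathfrak s=\mathfrak f/\bigoplus_k\mathfrak r_k$ is a graded Lie algebra on which the $\partial_\theta$ act, with $\mathfrak s_0=\mathfrak g$ and $\mathfrak s_1=U$. This is a minimal graded algebra in the manner of Kac [14].

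If $\mathfrak s_k\ne0$, then $\sigma_k$ is non-zero in degree $k$, and $e^{(k)}$ has depth at least $k$. It remains to show that no $\mathfrak s_k$ vanishes.

*Traces.* Let $m:\Lambda^2\mathfrak g\to\mathfrak g$ be given by $m(u)=u^{ab}[T_a,T_b]$. Let $\kappa_j$ be the trace form of $\mathfrak g$ on $\mathfrak s_j$. For $u\in U$ and $y\in\mathfrak g$, define
$$t_j(u)=\mathrm{tr}_{\mathfrak s_j}(\partial_\theta\,\mathrm{ad}_u),\qquad \tau_j=\mathrm{tr}_{\mathfrak s_j}(\mathrm{ad}_y\,\partial_\theta\,\mathrm{ad}_u).$$
For $j\ge1$ we have $\partial_\theta\,\mathrm{ad}_u=\mathrm{ad}_u\,\partial_\theta+\mathrm{ad}_{\partial_\theta u}$ on $\mathfrak s_j$. The trace is cyclic and $\mathfrak g$ acts tracelessly, so
$$t_j(u)=t_{j-1}(u),\qquad \tau_j=\tau_{j-1}+t_{j-1}([y,u])+\kappa_j(y,\partial_\theta u).\tag{15}$$
For $x\in\mathfrak s_0$ we have instead
$$\partial_\theta[u,x]=[\partial_\theta u,x]-u^{ab}\,\theta([x,T_a])\,T_b .$$
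Antisymmetry of $u$ and the Jacobi identity then give
$$t_0(u)=\theta(m(u)),\qquad \tau_0=\kappa_0(y,\partial_\theta u)+\tfrac12\theta([y,m(u)]).\tag{16}$$

Suppose $\mathfrak s_n=0$, so that $t_n=\tau_n=0$. The first relations in (15) and (16) show that all $t_j$ vanish and that $m(U)=0$. The second relations then give
$$\sum_{j=0}^{n}\kappa_j(y,\partial_\theta u)=0\qquad\text{for all } y,\theta,u .$$
This sum is the trace form of a faithful representation of a semisimple algebra, so it is non-degenerate. Hence $\partial_\theta u=0$ for all $\theta$ and $u$. This contradicts $U\neq0$ and completes the proof.

## 5 The spectral parameter

Put $Z=m(Y)$, that is, $Z^c=f^c{}_{ab}X^{ab}$. Consider the evolution equation
$$\frac{\partial e^c}{\partial t}=f^c{}_{ab}\big(L_{e^a}e^b+f^a{}_{kl}\langle e^l,e^b\rangle\,e^k\big).\tag{17}$$
The background $(G,B)$ is held fixed. For chiral currents of a WZNW model, (17) has the form of the Kondo flow of [15].

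**If $G$, $B$ and the flat current $e$ are analytic, then (17) has a solution $e(t)$ with $e(0)=e$, which is flat for all small $t$. If $Z$ is not exact, the parameter $t$ is non-removable.**

The system (17) is analytic and of first order. The Cauchy–Kovalevskaya theorem gives a solution near $(p,0)$. From (7), (11) and the equivariance of $m$,
$$\partial_t\mathcal F^c=(DZ)^c=f^c{}_{ab}\big([\mathcal F^a,\mathcal F^b]-f^a{}_{kl}s^{kb}\mathcal F^l\big).$$
Recall that $\mathcal D_0$ is closed under commutators and under multiplication by functions. By induction, every $t$-derivative of $\mathcal F^c$ at $t=0$ lies in $\mathcal D_0$. The tensor $C^c_{ij}(t)$ is analytic with zero Taylor series in $t$, so it vanishes.

Suppose $t$ could be removed by a smooth family of gauge transformations, depending on $x^\pm$, $\varphi$ and finitely many derivatives of $\varphi$. Differentiating at $t=0$ gives a function $w$ of these variables such that, on all solutions,
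$$\partial_\pm w+[A_\pm,w]=\partial_tA_\pm .\tag{18}$$
On solutions, $\varphi$, $\partial_+^n\varphi$ and $\partial_-^n\varphi$ are free at a point and determine the other derivatives.

If $w$ depended on a highest $\partial_+^n\varphi$ with $n\geq1$, then (18) would contain an uncancelled term in $\partial_+^{n+1}\varphi$. The same applies to $\partial_-$. So $w=w(x^\pm,\varphi)$. The terms of (18) without derivatives of $\varphi$ exclude dependence on $x^\pm$. The remaining terms say that $Z=Dw$. This proves the statement.

For $su(2)$ and $sl(2,\mathbb R)$, the map $m$ is an isomorphism of modules, so $Z$ is exact only if $Y$ is. Together with Section 3 this gives the following.

**An analytic $su(2)$ or $sl(2,\mathbb R)$ flat current with independent $K^a$ is either a Poisson–Lie current or belongs to a Lax pair with a non-removable spectral parameter.**

The principal chiral model shows that the second case occurs, and that $[Y]\neq0$ occurs for every semisimple $\mathfrak g$. Take $G=\eta(j,j)$ and $H=0$. Let $v_a$ be the left-invariant vector fields, and raise indices with $\eta$. The current $e^a=\mu v^a+\nu j^a$ is flat when $\nu^2-\nu=\mu^2$. In that case (9) gives
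$$Y^{ab}=\mu^2f^{ab}{}_c\big((1-2\nu)v^c-2\mu j^c\big),\qquad Z^c=\mu^2\big((2\nu-1)v^c+2\mu j^c\big).$$
For $\mu\ne0$ we have $2\nu-1\neq0$. The vector part of $Z=Dw$ would then make $\mathrm{ad}_w$ a non-zero multiple of the identity, which is impossible. So neither $Z$ nor $Y$ is exact.

With $\nu=1/(1-z^2)$ and $\mu=z/(1-z^2)$, equation (17) becomes
$$\frac{dz}{dt}=\frac{z^2}{1-z^2}.$$
The flow thus recovers the family (1) from a single member, and $dt$ is the familiar twist one-form of the model.

## 6 Conclusions

When $C=0$, the transformation (4) is an antisymmetric combination of the field equations. Its content lies in the flat current that it requires. We have shown that such a current either comes from a finite-dimensional double or generates conservation laws of unbounded order. The alternative concerns the current, and one model may carry currents of both kinds.

A Chern–Simons origin for the symmetry was suggested in [1]. Ševera [16] obtained Poisson–Lie models from Chern–Simons theory, and more generally from Courant sigma models, with suitable boundary conditions. By Section 3, that construction applies locally to every model with independent $K^a$ and $[Y]=0$.

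Two questions remain open. When $\dim\mathfrak g>3$ and $Z$ is exact but $Y$ is not, we obtain the infinite hierarchy but have not shown that a non-removable parameter exists. We have also not studied whether the charges are in involution.
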